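\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\EEnd}{\mathscr{E}nd}
\newcommand{\HHom}{\mathscr{H}om}

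\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Embeddings of Twisted Derived Categories of Abelian Varieties]{Point Objects and Fully Faithful Embeddings of Twisted Derived Categories of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a torsor under a $d$-dimensional abelian variety over any field of characteristic different from $2$. We classify the fully faithful functors $\D(X,\alpha)\to\D(Y,\beta)$ between twisted derived categories with $Y$ smooth and projective of dimension at most $d+1$. The Albanese morphism of $Y$ is a birational morphism or a conic fibration onto a moduli space of point objects on $(X,\alpha)$, and the functor is the pullback along it, tensored with a relatively exceptional object. The classification fails in dimension $d+2$. In characteristic $2$ it holds in dimension $d$ and fails in dimension $d+1$.
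\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$, a torsor $X$ under an abelian variety $A/k$ of dimension $d\geq 1$, and a class $\alpha\in\Br(X)$. Let $Y$ be a smooth projective geometrically connected variety of dimension $n$, and let $\beta\in\Br(Y)$. We write $\D(X,\alpha)$ and $\D(Y,\beta)$ for the bounded derived categories of twisted coherent sheaves. The orders of $\alpha$ and $\beta$ may be divisible by the characteristic.

Following \cite{dJO22,Li25}, we call $F\in\D(X,\alpha)$ a \textbf{point object} if $\Ext^{<0}(F,F)=0$, $\End(F)=k$ and $\dim\Ext^1(F,F)\leq d$. In characteristic $0$, R.~Li \cite{Li25} showed that point objects are shifts of simple semi-homogeneous bundles on torsors under abelian subvarieties. Li deduced that if $\D(X,\alpha)\cong\D(Y,\beta)$, then $Y$ is a moduli space $M_{(S,\delta)}$ of such objects and $\beta$ is inverse to the class of the moduli gerbe.

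We replace the equivalence by a fully faithful functor, allow $Y$ to have larger dimension than $X$, and work in arbitrary characteristic. The answer is phrased in terms of the following notion.

\begin{definition}\label{standard}
A functor $\Phi\colon\D(X,\alpha)\to\D(Y,\beta)$ is \textbf{standard} if there exist
\begin{enumerate}
\item a torsor $M$ under an abelian variety of dimension $d$, a class $\gamma\in\Br(M)$, and an equivalence $\Psi\colon\D(M,\gamma)\to\D(X,\alpha)$;
\item a morphism $f\colon Y\to M$ with $Rf_*\OO_Y=\OO_M$ and $f^*\gamma=\beta$;
\item an object $\LL\in\D(Y)$ with $Rf_*R\EEnd(\LL)=\OO_M$ which is a shifted line bundle on a dense open subset,
\end{enumerate}
such that
\[\Phi\circ\Psi\cong\LL\otimes^L Lf^*(-).\]
\end{definition}

A standard functor is fully faithful by the projection formula. We prove the converse for $n\leq d+1$, except in characteristic $2$, where it is false. The next three subsections state the main tools, the classification, and the counterexamples.

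\subsection{Point Objects Attached to an Embedding}

Let $\Phi\colon\D(X,\alpha)\to\D(Y,\beta)$ be fully faithful, with left adjoint $\Phi^L$. For a geometric point $y$ of $Y$, let $\OO_y$ be the twisted skyscraper sheaf and put $F_y=\Phi^L(\OO_y)$. The functor $\Phi^L$ induces a map of graded algebras
\[\kappa_y\colon\ \textstyle\bigwedge^*T_yY=\Ext^*(\OO_y,\OO_y)\longrightarrow\Ext^*(F_y,F_y).\]

\begin{definition}
The point $y$ is \textbf{good} if $\kappa_y$ is surjective and $\dim\Ext^j(F_y,F_y)=\binom dj$ for all $j\in\mathbb Z$.
\end{definition}

If $y$ is good, then $F_y$ is a point object. When $\Phi$ is an equivalence, every point is good. In general $\Phi^L$ is neither full nor faithful, and the main difficulty is to find one good point.

\begin{theorem}[Section \ref{sec:good}]\label{good}
Suppose that $n=d$, or that $n=d+1$ and $\Char k\neq2$. Then a general point of $Y(\bar k)$ is good. This holds more generally when $X$ is any smooth projective variety of dimension $d$ with trivial canonical bundle.
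\end{theorem}

The second tool has no restriction on $n$ or on the characteristic.

\begin{theorem}[Section \ref{sec:class}]\label{criterion}
If $Y(\bar k)$ contains a good point, then $\Phi$ is standard. One can take for $M$ an open subspace of the moduli space of point objects in $\D(X,\alpha)$, and for $\gamma$ the inverse of the class of the moduli gerbe.
\end{theorem}

\subsection{Classification of Embeddings}

Our main theorem follows from these two results.

\begin{theorem}[Section \ref{sec:class}]\label{main}
Let $\Phi\colon\D(X,\alpha)\to\D(Y,\beta)$ be a $k$-linear exact fully faithful functor. Then $n\geq d$, and the following hold.
\begin{enumerate}
\item If $n=d$, then $\Phi$ is standard and $f\colon Y\to M$ is birational.
\item If $n=d+1$ and $\Char k\neq 2$, then $\Phi$ is standard and the generic fiber of $f\colon Y\to M$ is a smooth conic.
\end{enumerate}
In both cases $f$ is the Albanese morphism of $Y$, and $(M,\gamma)$ can be taken as in Theorem \ref{criterion}. If $\Phi$ is an equivalence, then $n=d$ and $f$ is an isomorphism.
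\end{theorem}

In characteristic $0$ the spaces $M$ are the spaces $M_{(S,\delta)}$ described in \cite[Sections 5 and 6]{Li25}, so the last sentence is Li's classification of twisted Fourier--Mukai partners.

\begin{corollary}\label{cor}
Suppose that $n=d$, or that $n=d+1$ and $\Char k\neq 2$. Let $f\colon Y\to M$ be the morphism to the Albanese torsor of $Y$.
\begin{enumerate}
\item $\D(X,\alpha)$ embeds fully faithfully in $\D(Y,\beta)$ if and only if $Rf_*\OO_Y=\OO_M$ and there is $\gamma\in\Br(M)$ with $f^*\gamma=\beta$ and $\D(M,\gamma)\cong\D(X,\alpha)$.
\item For fixed $(Y,\beta)$ and $d$, the categories $\D(X,\alpha)$ that embed form at most one equivalence class if $n=d$, and at most two if $n=d+1$.
\item If $n=d$ and $\D(X,\alpha)$ embeds in $\D(Y)$, then $Y$ is the blow-up of an ideal sheaf on $M$, and $\D(X,\alpha)\cong\D(M)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Besides \cite{Li25}, equivalences are treated in \cite{Lan24,Kur24} when $\alpha=0$, and in \cite{LLT25,Lan26,Ola26} with twists on both sides.

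For embeddings, Kuznetsov proved that a $d$-Calabi--Yau admissible subcategory of $\D(Y)$ has $d\leq n$. He conjectured that if $d=n$, then $Y$ is a blow-up of a Calabi--Yau variety whose derived category is the given subcategory \cite[Theorem 5.7 and Conjecture 5.8]{Kuz19}. Corollary \ref{cor}(3) is this statement for the categories $\D(X,\alpha)$. Untwisted embeddings between varieties of the same dimension are studied by C.~Li, Lin and Zhao \cite{LLZ24}, who obtain birationality when, for example, the source has ample canonical bundle and a nonzero top form. The case $n=d$ of Theorem \ref{good} uses the same idea, which goes back to Kawatani and Okawa \cite{KO15}.

When $n=d+1$, no skyscraper sheaf lies in the image of $\Phi$, and we argue differently. A sign in Serre duality produces a rational curve along which $F_y$ is constant. The residue theorem on that curve then computes $\Ext^*(F_y,F_y)$.
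\end{remark}

\subsection{Sharpness}

Neither hypothesis of Theorem \ref{main}(2) can be relaxed, even for trivial Brauer classes.

\begin{theorem}[Section \ref{sec:sharp}]\label{sharp}
Let $k$ be algebraically closed.
\begin{enumerate}
\item For every $d\geq1$ there is an embedding $\D(X)\to\D(Y)$ with $n=d+2$ such that $Y$ maps onto no abelian variety of dimension $d$. In characteristic $0$ one can take $X$ arbitrary and $Y$ rational.
\item Suppose $k$ is uncountable of characteristic $2$. For every $d\geq2$ there is an embedding $\D(X)\to\D(Y)$ with $n=d+1$ such that no standard functor $\D(X)\to\D(Y)$ exists.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not classify the embeddings with $n=d+1$ in characteristic $2$.
\end{remark}

\section{Moduli of Point Objects}

\subsection{Conventions}

Varieties are geometrically integral, and Brauer groups are written additively. Functors are $k$-linear and exact. From now on pullbacks, pushforwards, tensor products and $\HHom$ are derived, and juxtaposition of $\Ext$ classes is the Yoneda product. We refer to \cite{Cal00} for the formalism of twisted sheaves. Every Brauer class on a smooth projective variety admits a nonzero twisted vector bundle $W$ \cite{dJ}, and finitely many of the $W\otimes\OO(i)$ generate the twisted derived category as a thick subcategory.

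A fully faithful functor $\Phi\colon\D(X,\alpha)\to\D(Y,\beta)$ between smooth projective twisted varieties has a Fourier--Mukai kernel $\K$ \cite[Theorem 1.1]{CS07}. Its left and right adjoints $\Phi^L$ and $\Phi^R$ have kernels
\begin{equation}\label{adjoints}
\K^\vee\otimes\omega_Y[n]\qquad\text{and}\qquad\K^\vee\otimes\omega_X[d].
\end{equation}
The units and counits are induced by morphisms of kernels. (See \cite{AL12}; the construction is the same for twisted sheaves.) In particular, being fully faithful and being an equivalence are preserved and detected by field extensions.

We write $\A$ for the essential image of $\Phi$ and $\B={}^\perp\A$, so that $\A=\B^\perp$. The functor $\Pi=\Phi\Phi^L$ is left adjoint to the inclusion of $\A$, and $\B$ consists of the objects that it sends to zero.

\subsection{Tensoring with Line Bundles of Degree Zero}

\begin{lemma}\label{support}
Assume $k=\bar k$. Let $h\colon Z\to B$ be a morphism from a smooth projective variety to an abelian variety. Let $K\in\D(Z,\zeta)$ satisfy $K\otimes h^*L\cong K$ for all $L\in\Pic^0(B)$. Then $h(\Supp K)$ is finite.
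\end{lemma}

\begin{proof}
Otherwise there is a smooth projective curve $\nu\colon C\to\Supp K$ with $h\nu$ nonconstant. By Tsen's theorem $\nu^*\zeta=0$. The complex $\nu^*K$ has full support, so one of its cohomology sheaves has rank $r>0$. Taking determinants gives $(h\nu)^*L^{\otimes r}\cong\OO_C$ for all $L$. As $\Pic^0(B)$ is divisible, the map $\Pic^0_B\to\Pic^0_C$ is zero. So is the dual map from the Jacobian of $C$ to $B$, a contradiction.
\end{proof}

The next lemma is the twisted form of results of Kawatani--Okawa \cite{KO15} and Pirozhkov \cite{Pir23}.

\begin{lemma}\label{linear}
Let $f\colon Y\to M$ be a morphism to a torsor under an abelian variety. Then $\A\otimes f^*K\subset\A$ for every $K\in\D(M)$.
\end{lemma}

\begin{proof}
Membership in $\A$ means that the unit $\id\to\Pi$ is invertible, so we may assume $k=\bar k$. Choose generators $a$ of $\A$ and $b$ of $\B$. The set of $L\in\Pic^0(M)$ with $\Ext^*(b,a\otimes f^*L)=0$ is open and nonempty. It is also the set of $L$ with $\A\otimes f^*L\subset\A$, so it is closed under products. Hence it is all of $\Pic^0(M)$. The Fourier transform of $f_*\HHom(b,a)$ therefore vanishes, and $f_*\HHom(b,a)=0$ by \cite{Muk81}. The projection formula gives $\Ext^*(b,a\otimes f^*K)=0$ for all $K$.
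\end{proof}

\subsection{Orbits of Point Objects}

The $\alpha$-twisted perfect complexes on $X$ which are simple and have no negative self-extensions form an algebraic stack. It is a $\Gm$-gerbe over an algebraic space $\Spl$, locally of finite type over $k$, whose tangent space at $[F]$ is $\Ext^1(F,F)$. These conditions on a complex are open in families. See \cite[Section 4]{Lie06}, and \cite{BS21} and \cite[Section 2.1]{Li25} for the reduction of the twisted case to the untwisted one. A family which is also twisted by a Brauer class of its base still defines a morphism to $\Spl$.

Assume $k=\bar k$, and let $\X\to X$ be a $\Gm$-gerbe of class $\alpha$. The group $G=\Aut^0_{\X}$ acts on $\Spl$ by pullback. It is an abelian variety which sits in an exact sequence
\begin{equation}\label{G}
0\to\Pic^0_X\to G\to A\to0,
\end{equation}
and $\Pic^0_X$ acts by tensor product. This is due to Olsson \cite[Theorem 1.1 and Proposition 6.1]{Ols25}. When the characteristic divides the order of $\alpha$, exactness is due to Olander \cite[Theorem 3.2 and the proof of Corollary 3.4]{Ola26}.

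The dimension count in the following proof is that of \cite[Section 6]{dJO22}.

\begin{lemma}\label{orbit}
Assume $k=\bar k$. The $G$-orbit of a point object $F$ is an open subspace of $\Spl$, and it is an abelian variety of dimension $d$.
\end{lemma}

\begin{proof}
Let $H\subset G$ be the stabilizer of $[F]$, a closed subgroup scheme. Let $S\subset A$ be the image of $H^0_{\mathrm{red}}$, and let $B=(H\cap\Pic^0_X)^0_{\mathrm{red}}$. The inclusion of $B$ is dual to a surjection $X\to B^\vee$. By Lemma \ref{support}, $\Supp F$ lies in finitely many fibers of this surjection. It is also stable under $S$. Hence $\dim H=\dim S+\dim B\leq d$, and the abelian variety $G/H$ has dimension at least $d$.

The orbit map $G/H\to\Spl$ is a monomorphism, so it induces a surjection of complete local rings at $[F]$. The source of this surjection has embedding dimension at most $d$, and the target is regular of dimension at least $d$. So it is an isomorphism and $\dim G/H=d$. By homogeneity the orbit map is an \'etale monomorphism, that is, an open immersion.
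\end{proof}

\section{Point Objects Attached to an Embedding}\label{sec:good}

In this section $X$ is any smooth projective variety of dimension $d$ with $\omega_X\cong\OO_X$, and $\Phi\colon\D(X,\alpha)\to\D(Y,\beta)$ is fully faithful. Put $\omega=\omega_Y$ and $e=n-d$.

\subsection{A Hochschild Class}

Let $u_K\colon K\to\Pi K$ be the unit. By \eqref{adjoints} we have $\Phi^L(K)=\Phi^R(K\otimes\omega)[e]$, so the counit of $\Phi^R$ gives classes
\[c_K\in\Ext^e(\Pi K,K\otimes\omega).\]
They are induced by a morphism of kernels $c$ of degree $e$. By adjunction, for $a\in\A$ we have bijections
\begin{align}
\Ext^j(\Pi K,a)&\to\Ext^j(K,a),& g&\mapsto g\,u_K,\label{U}\\
\Ext^j(a,\Pi K)&\to\Ext^{j+e}(a,K\otimes\omega),& g&\mapsto c_K\,g.\label{C}
\end{align}
For $w\in\Ext^j(K,K')$ we have
\begin{equation}\label{N}
u_{K'}\,w=\Pi(w)\,u_K,\qquad (w\otimes\omega)\,c_K=(-1)^{ej}\,c_{K'}\,\Pi(w).
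\end{equation}
The sign comes from interchanging $c\otimes\id$ and $\id\otimes w$ on $Y\times Y$.

Let $\OO_\Delta$ be the kernel of the identity of $\D(Y,\beta)$, and define
\[\theta=cu\in\Ext^e(\OO_\Delta,\OO_\Delta\otimes\omega).\]
It acts on $K$ by $\theta_K=c_Ku_K$. Then $\theta_b=0$ for $b\in\B$, while \eqref{C} shows that $\theta_a\neq0$ for every nonzero $a\in\A$.

\begin{proposition}\label{equal}
We have $n\geq d$. If $n=d$, then a general point of $Y(\bar k)$ is good. If moreover $\omega$ is trivial, then $\Phi$ is an equivalence.
\end{proposition}

\begin{proof}
Since $\theta\neq0$ and $\OO_\Delta$ is a sheaf, $e\geq0$. If $e=0$, then $\theta$ is a nonzero section of $\omega$ which annihilates $\B$. So all objects of $\B$ are supported on its zero locus. For $y$ outside this locus we get $\OO_y\in\B^\perp=\A$, and $\kappa_y$ is an isomorphism. If $\omega$ is trivial, the zero locus is empty and $\B=0$.
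\end{proof}

For the rest of the section assume that $e=1$ and $\Char k\neq2$.

\subsection{A Sign in Serre Duality}

The local-to-global spectral sequence gives an exact sequence
\[0\to H^1(Y,\omega)\to\Ext^1(\OO_\Delta,\OO_\Delta\otimes\omega)\to H^0(Y,T_Y\otimes\omega).\]
A class $\eta\in H^1(Y,\omega)$ acts on $K$ by $\id_K\otimes\eta$. Let $v\in H^0(Y,T_Y\otimes\omega)$ be the image of $\theta$. Its value at a point $y$ is $v_y=\theta_{\OO_y}$.

The following lemma is the only place in this section where we use $\Char k\neq2$.

\begin{lemma}\label{sign}
We have $v\neq0$, and there is $\eta\in H^1(Y,\omega)$ with $\theta_a=\id_a\otimes\eta$ for all $a\in\A$.
\end{lemma}

\begin{proof}
Tensoring $\theta$ with $\omega^{-1}\boxtimes\omega$ gives a class $\theta'$ in the same group, with $\theta'_K=\theta_{K\otimes\omega^{-1}}\otimes\omega$. As $\omega$ is locally trivial, $\theta'$ also maps to $v$. So $\eta=\frac12(\theta-\theta')$ lies in $H^1(Y,\omega)$.

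We claim that $\theta'_a=-\theta_a$ for $a\in\A$. Put $K=a\otimes\omega^{-1}$ and $w=\theta_a\otimes\omega^{-1}\in\Ext^1(K,a)$. The second formula in \eqref{N} reads
\[c_a\,u_a\,c_K=-c_a\,\Pi(w).\]
Since $\Pi K\in\A$, we may cancel $c_a$ by \eqref{C}, and we get $u_ac_K=-\Pi(w)$. Composing with $u_K$ gives $u_a\theta_K=-u_aw$. As $u_a$ is invertible, $\theta_K=-w$, which is the claim.

It follows that $\theta_a=\id_a\otimes\eta$. If $v$ were zero, then $\theta$ would lie in $H^1(Y,\omega)$, so $\theta'=\theta$ and $\eta=0$. This contradicts $\theta_a\neq0$.
\end{proof}

These constructions commute with field extensions. Let $\ell/k$ be a field extension and let $y\in Y(\ell)$ be a point at which $\beta$ splits. Fix a basis of the fiber of $\omega$ at $y$, and work over $\ell$. Put $P_y=\Pi(\OO_y)=\Phi(F_y)$, so that we have
\[u\in\Hom(\OO_y,P_y),\qquad c\in\Ext^1(P_y,\OO_y),\qquad cu=v_y\in T_yY.\]
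We identify $\Ext^*(F_y,F_y)$ with $\Ext^*(P_y,P_y)$ through $\Phi$. Since $\OO_y\otimes\omega\cong\OO_y$, the class $c$ can be followed either by $u$ or by $u\otimes\omega$. The two products behave differently.

\begin{lemma}\label{relations}
With this notation:
\begin{enumerate}
\item $(u\otimes\omega)\,c=\id\otimes\eta$ in $\Ext^1(P_y,P_y\otimes\omega)$;
\item $uc=0$ in $\Ext^1(P_y,P_y)$;
\item if $v_y\neq0$, then $\ker\kappa_y$ is the ideal generated by $v_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Pi(u)=u_{P_y}$. So \eqref{N} with $w=u$ gives $(u\otimes\omega)c=\theta_{P_y}$, and (1) follows from Lemma \ref{sign}.

The class $\eta$ vanishes on an affine neighborhood of $y$, so it acts by zero on $\OO_y$. Hence
\[(u\otimes\omega)\,v_y=(\id_{P_y}\otimes\eta)\,u=(u\otimes\omega)(\id_{\OO_y}\otimes\eta)=0.\]
Tensoring with $\omega^{-1}$ gives $uv_y=0$. Now $uv_y=(uc)u=\kappa_y(v_y)u$, so \eqref{U} gives $uc=\kappa_y(v_y)=0$.

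Finally, if $\kappa_y(x)=0$, then $v_yx=cux=c\,\kappa_y(x)\,u=0$. In an exterior algebra, the annihilator of a nonzero vector is the ideal that it generates.
\end{proof}

From here on signs play no role. It is convenient to put $N_y=P_y[-1]$ and to regard $c$ and $u$ as morphisms $N_y\to\OO_y$ and $\OO_y\to N_y[1]$.

\subsection{Rational Curves}

\begin{lemma}\label{curve}
If $v_y\neq0$, there is a morphism $\nu\colon\PP^1_\ell\to Y_\ell$ with $\nu(0)=y$ and $d\nu(0)\neq0$, such that the family $t\mapsto N_{\nu(t)}$ is constant over an open neighborhood of $0$.
\end{lemma}

\begin{proof}
Consider the decomposition triangle
\[N_y\xrightarrow{\phi_0}b\xrightarrow{\pi}\OO_y\xrightarrow{u}N_y[1],\qquad b\in\B.\]
Since $uc=0$, there is $\phi_1\colon N_y\to b$ with $\pi\phi_1=c$. Let $\mathscr C$ be the cone of $\phi_0+t\phi_1$ on $Y_\ell\times\mathbb A^1$. Its derived fiber at $t=0$ is $\OO_y$. So over an open neighborhood $I$ of $0$ it is a flat family of sheaves of length one, that is, a twisted line bundle on the graph of a morphism $I\to Y_\ell$. Let $\nu$ be the extension of this morphism to $\PP^1_\ell$.

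Up to sign, the Kodaira--Spencer class of $\mathscr C$ at $0$ is $\pi\phi_1u=cu=v_y$. Hence $d\nu(0)\neq0$. Since $\Pi b=0$, applying $\Pi$ to the family $\mathscr C$ gives the constant family $N_y[1]$.
\end{proof}

\begin{lemma}\label{free}
Assume $k=\bar k$. Let $\ell$ be a finite separable extension of $k(Y)$ which splits $\beta$, and let $y\in Y(\ell)$ be the tautological point. Then $v_y\neq0$, and $\nu^*T_Y$ is nef for the curve $\nu$ of Lemma \ref{curve}.
\end{lemma}

\begin{proof}
The first assertion holds because $v\neq0$. Spread $\nu$ out to a morphism $\PP^1\times Y'\to Y$, where $Y'$ is a variety with function field $\ell$ and the restriction to $\{0\}\times Y'$ is \'etale. Differentiating along $Y'$ gives sections of $\nu^*T_Y$ which span its fiber at $0$. So $\nu^*T_Y$ has no summand of negative degree.
\end{proof}

\subsection{A Residue Computation}

\begin{proposition}\label{residue}
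For $y$ as in Lemma \ref{free}, we have $\dim_\ell\Ext^j(N_y,N_y)=\binom dj$ for all $j\in\mathbb Z$.
\end{proposition}

\begin{proof}
Extend scalars to $\bar\ell$ and write $N=N_y$. Let $C$ be the image of $\nu$, and let $\mu\colon\PP^1\to C\subset Y$ be its normalization. Trivialize $\mu^*\beta$. The bundle $\mu^*T_Y$ is nef, because its pullback $\nu^*T_Y$ is, and it receives a nonzero map from $T_{\PP^1}$. Therefore
\begin{equation}\label{degree}
\deg\mu^*\omega\leq-2.
\end{equation}

Let $z=\nu(t_0)$ for a general $t_0$. Then $N_z\cong N$, $v_z\neq0$, and $z$ is a smooth point of $C$. The vector $d\nu(t_0)$ is nonzero, and $\kappa_z$ kills it because the family $N_{\nu(t)}$ is constant. By Lemma \ref{relations}(3), $v_z$ spans $T_zC$. Choose a coordinate $s$ on the normalization with $\mu^{-1}(z)=\{0\}$. As $z$ is general, the cohomology sheaves of $\mu^*N$ are locally free at $0$. In the rest of the proof, $u$ and $c$ are the morphisms attached to $z$.

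A complex on $\PP^1$ is the sum of its shifted cohomology sheaves. So we can write
\[\mu^*N=N'\oplus\bigoplus_jW^j[-j],\qquad\mu^*\OO_z=\bigoplus_jQ^j[-j],\]
where the $W^j$ are vector bundles and $N'$ has finite support away from $0$. Near $z$ the curve $C$ is cut out by a regular sequence of length $d$. The Koszul complex shows that $Q^{-j}$ is a vector space of dimension $\binom dj$, placed at $0$.

The group $\Ext^m(W^i,Q^j)$ vanishes unless $m=0$, and $\Ext^m(Q^j,W^i)$ vanishes unless $m=1$. So the only components of $\mu^*c$ and $\mu^*u$ are
\[c_j\in\Hom(W^j,Q^j)=\Hom(W^j|_0,Q^j),\qquad u_j\in\Ext^1(Q^j,W^j)=\Hom(Q^j,W^j|_0),\]
where the last identification uses the coordinate $s$. We will show that the linear maps $c_ju_j$ and $\rho_j=u_jc_j$ are both invertible.

Up to a nonzero scalar, $cu=v_z$ is the class of the extension $0\to\OO_z\to\OO_Z\to\OO_z\to0$, where $Z\subset C$ is the subscheme of length two at $z$. By the Koszul complex again, the $j$-th cohomology sheaf of $\mu^*\OO_Z$ is $Q^j\otimes\bar\ell[s]/(s^2)$. The class of this self-extension of $Q^j$ is a nonzero multiple of $c_ju_j$. Hence $c_ju_j$ is invertible. As $\dim Q^0=1$, we also get $\tr\rho_0=c_0u_0\neq0$.

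By \eqref{degree} there is a map $\mu^*\omega\to\omega_{\PP^1}$ which sends the chosen basis of the fiber at $0$ to $ds$. Let $\lambda\in H^1(\PP^1,\omega_{\PP^1})=\bar\ell$ be the image of $\mu^*\eta$. Pull back Lemma \ref{relations}(1) along $\mu$, compose with this map, and take the component in $H^1(\PP^1,\EEnd(W^j)\otimes\omega_{\PP^1})$. Up to sign, the left side becomes the class of the polar part $\rho_j\,ds/s$, and the right side becomes $\id\otimes\lambda$. Pairing with $\epsilon\in\End(W^j)$ by Serre duality, we obtain
\[\tr\bigl(\epsilon(0)\,(\rho_j\pm\lambda)\bigr)=0\qquad\text{for all }\epsilon\in\End(W^j),\]
with a sign that depends only on $j$.

Write $W^j$ as a sum of line bundles of decreasing degrees. Then every upper triangular matrix occurs as $\epsilon(0)$, so $\rho_j\pm\lambda$ is strictly upper triangular. Since $\tr\rho_0\neq0$, we have $\lambda\neq0$. Hence every $\rho_j$ is invertible.

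It follows that $\rk W^j=\dim Q^j$ for all $j$. Finally, \eqref{C} and adjunction give
\[\Ext^j(N,N)\cong\Ext^j(N,\OO_z)\cong\Ext^j(\mu^*N,\OO_0),\]
which has dimension $\rk W^{-j}=\binom dj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
We may assume $k=\bar k$. The case $n=d$ is Proposition \ref{equal}. Let $n=d+1$. The groups $\Ext^*(F_y,F_y)$ are the cohomology groups of the fibers of a perfect complex on $Y$. So Proposition \ref{residue} gives $\dim\Ext^j(F_y,F_y)=\binom dj$ on a dense open subset. We may shrink this subset so that $v$ has no zeros on it. By Lemma \ref{relations}(3), the image of $\kappa_y$ is then $\bigwedge^*(T_yY/\langle v_y\rangle)$. This has dimension $2^d$, so $\kappa_y$ is surjective.
\end{proof}

\section{Classification of Embeddings}\label{sec:class}

Now $X$ is again a torsor under $A$. In the first two subsections $n$ and $k$ are arbitrary, and we assume that there is a good point $y\in Y(\bar k)$.

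\subsection{The Morphism to a Moduli Space}

The family $z\mapsto F_z$ defines a morphism to $\Spl$ on an open subset of $Y$ containing $y$. By Lemma \ref{orbit}, the orbit of $[F_y]$ is open in $\Spl_{\bar k}$, so it contains the image of the generic point of $Y_{\bar k}$. It is the only open orbit with this property. Hence it is stable under $\Aut(\bar k/k)$, and it descends to an open subspace $M\subset\Spl$. Since $M_{\bar k}$ is an abelian variety of dimension $d$, the space $M$ is a torsor under the abelian variety $\Aut^0_M$.

Let $U\subset Y$ be the preimage of $M$. By Weil's extension theorem, $U\to M$ extends to a morphism
\[f\colon Y\to M.\]
Its differential at $y$ is the degree one part of $\kappa_y$, which is surjective. So $f$ is surjective.

Let $-\gamma\in\Br(M)$ be the class of the moduli gerbe. The universal object defines a functor
\[\Psi_0\colon\D(M,\gamma)\to\D(X,\alpha).\]
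Put $\Theta=\Phi\Psi_0$. For $z\in U(\bar k)$ we have $\Psi_0(\OO_{f(z)})\cong F_z$, and so $\Theta(\OO_{f(z)})\cong\Pi(\OO_z)$.

\begin{lemma}\label{graph}
The support of the kernel of $\Theta$ is the graph of $f$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Write $a_m=\Theta(\OO_m)$ for $m\in M(k)$. We must show that $\Supp a_m=f^{-1}(m)$. For $z\in U$ the unit $\OO_z\to a_{f(z)}$ is nonzero, so $z\in\Supp a_{f(z)}$. The support of the kernel is closed, so it contains the whole graph. Thus $\Supp a_m$ contains the nonempty set $f^{-1}(m)$ for every $m$.

Let $L\in\Pic^0(M)$. By Lemma \ref{linear}, tensoring with $f^*L$ maps $\A$ onto itself, so it commutes with $\Pi$. It also fixes $\OO_z$. Hence
\begin{equation}\label{invariant}
a_m\otimes f^*L\cong a_m
\end{equation}
for $m\in f(U)$.

We extend this to all $m$. The objects $\Phi^L(a_m\otimes f^*L)$ are point objects, and they define a morphism $\Pic^0_M\times M\to\Spl$. The preimage of $M$ is open and contains $\{\OO\}\times M$. As $M$ is proper, it contains $J\times M$ for an open neighborhood $J$ of $\OO$. The resulting morphism $J\times M\to M$ agrees with the projection on the dense set $J\times f(U)$, so it is the projection. Since $J$ generates $\Pic^0(M)$, we get \eqref{invariant} for all $m$ and $L$.

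By Lemma \ref{support}, $f(\Supp a_m)$ is finite. The object $a_m$ is simple, so its support is connected. Therefore $\Supp a_m=f^{-1}(m)$.
\end{proof}

\begin{lemma}\label{psi}
The functor $\Psi_0$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. By Lemma \ref{graph}, the objects $\Psi_0(\OO_m)$ are mutually orthogonal, because their images under $\Phi$ have disjoint supports. Each of them lies in the $G$-orbit of $F_y$, so its $\Ext$ algebra has dimension $2^d$ and is generated in degree one. The algebra map
\[\textstyle\bigwedge^*T_mM=\Ext^*(\OO_m,\OO_m)\to\Ext^*(\Psi_0\OO_m,\Psi_0\OO_m)\]
is bijective in degree one, since $M$ is open in $\Spl$. So it is surjective, and then bijective by dimension. The $\OO_m$ form a spanning class, so $\Psi_0$ is fully faithful by \cite[Theorem 2.3]{Bri99}. It is an equivalence by Proposition \ref{equal}.
\end{proof}

\subsection{The Relatively Exceptional Object}

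Fix a nonzero $\gamma$-twisted vector bundle $W$ on $M$. Put $a=\Theta(W)$ and $\R=f_*\EEnd(a)$.

\begin{lemma}\label{azumaya}
The complex $\R$ is concentrated in degree $0$, and $\R\cong\EEnd(W)$ as an $\OO_M$-algebra.
\end{lemma}

\begin{proof}
Let $V\subset M$ be an affine open subset and put $Y_V=f^{-1}(V)$. By Lemma \ref{graph}, the support of the kernel of $\Theta$ meets $V\times Y$ and $M\times Y_V$ in the same set, which is proper over both $V$ and $Y_V$. So the restricted kernel defines a functor $\D(V,\gamma)\to\D(Y_V,\beta)$ with a right adjoint, and the two functors and the unit are compatible with restriction from $M$ and $Y$. The unit is invertible on $W$, as $\Theta$ is fully faithful. Therefore
\[\Ext^*_{Y_V}(a,a)\cong\Ext^*_V(W,W)=\End(W|_V)\]
as $k$-algebras, compatibly with restriction in $V$. Hence $\R$ is concentrated in degree $0$ and is isomorphic to $\EEnd(W)$ as a sheaf of $k$-algebras.

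The structure map of $\R$ has central image, so it gives an endomorphism $\sigma$ of the sheaf of $k$-algebras $\OO_M$. To see that $\sigma=\id$ we may assume $k=\bar k$. Suppose that $\sigma(g)$ takes the value $\lambda$ at a closed point $m$. Then $\sigma(g-\lambda)$ is not a unit at $m$, so neither is $g-\lambda$. Thus $\sigma(g)$ and $g$ take the same values, and $\sigma(g)=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
In the natural dg enhancements, $\R$ is an algebra over $\OO_M$ and $a$ is a module over $f^*\R$. By Lemma \ref{azumaya}, $f^*\R$ is the ordinary Azumaya algebra $\EEnd(f^*W)$. Morita theory gives
\[a\cong\LL\otimes f^*W,\qquad\text{where }\ \LL=f^*W^\vee\otimes_{f^*\R}a\in\D(Y,\beta-f^*\gamma).\]
Then $\R\cong f_*\EEnd(\LL)\otimes\EEnd(W)$. So $f_*\EEnd(\LL)$ is a line bundle in degree $0$. Being a unital algebra, it equals $\OO_M$.

For $z\in U(\bar k)$ we have
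\[\Ext^*(\OO_z,a)\cong\Ext^*(F_z,\Psi_0W)\cong\Ext^*(\OO_{f(z)},W),\]
which has total dimension $\rk W$. Hence $\LL|_U$ is a shift of a twisted line bundle, and $\beta-f^*\gamma$ vanishes on $U$. Since $Y$ is smooth, $\Br(Y)\to\Br(U)$ is injective. So $\beta=f^*\gamma$, and we may regard $\LL$ as an object of $\D(Y)$. It has rank $\pm1$, so the trace splits $\OO_Y$ off $\EEnd(\LL)$. This gives $f_*\OO_Y=\OO_M$.

The functor $\Theta'=\LL\otimes f^*(-)$ from $\D(M,\gamma)$ to $\D(Y,\beta)$ is fully faithful by the projection formula. It sends the generators $W\otimes\OO(i)$ to $a\otimes f^*\OO(i)$, and these lie in $\A$ by Lemma \ref{linear}. So $\Theta'\cong\Phi\Psi$, where $\Psi=\Phi^L\Theta'$ is fully faithful. By Proposition \ref{equal}, $\Psi$ is an equivalence.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $n\geq d$ is part of Proposition \ref{equal}. In cases (1) and (2), $\Phi$ is standard by Theorems \ref{good} and \ref{criterion}.

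If $n=d$, the equality $f_*\OO_Y=\OO_M$ shows that $f$ is birational. If $n=d+1$, it shows that the generic fiber is a regular projective curve over $k(M)$ with $H^0(\OO)=k(M)$ and $H^1(\OO)=0$. The anticanonical bundle embeds such a curve as a plane conic, and a regular conic is smooth in characteristic different from $2$.

In both cases, a morphism from $Y$ to a torsor under an abelian variety contracts the generic fiber of $f$. So it factors through a rational map on $M$, which is a morphism by Weil's theorem. Thus $f$ is the Albanese morphism.

Suppose that $\Phi$ is an equivalence. Comparing Serre functors on a skyscraper sheaf gives $n=d$. Every object of $\D(Y,\beta)$ has the form $\LL\otimes f^*K$, and $\LL$ has full support. So the support of every object is a union of fibers of $f$. Hence $f$ is finite, and $f_*\OO_Y=\OO_M$ shows that it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
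In (1), the conditions are necessary by Theorem \ref{main}, and they are sufficient because they make $f^*$ fully faithful.

For (2), the class $\gamma$ is determined up to the kernel of $f^*\colon\Br(M)\to\Br(Y)$, which injects into the kernel of $\Br(k(M))\to\Br(k(Y))$. The latter is trivial if $f$ is birational. For the function field of a smooth conic it is generated by the corresponding quaternion algebra, by Witt's theorem, so it has order at most two.

In (3) the same argument gives $\gamma=0$, and a birational morphism of projective varieties is the blow-up of an ideal sheaf.
\end{proof}

\section{Counterexamples}\label{sec:sharp}

In this section $k$ is algebraically closed.

\subsection{Dimension $d+2$}

By \cite{Orl92}, the derived category of a smooth center of codimension two embeds in that of the blow-up.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $E\subset\PP^3$ be an elliptic curve and let $B$ be an abelian variety of dimension $d-1$. Then $\D(E\times B)$ embeds in $\D(Y)$ for $Y=\mathrm{Bl}_E\PP^3\times B$. The Albanese variety of $Y$ is $B$.

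Now let $\Char k=0$ and let $X$ be any abelian variety of dimension $d$. It is birational to a hypersurface in $\PP^{d+1}$. An embedded resolution gives a smooth projective rational variety $Z$ of dimension $d+1$ containing a smooth divisor $X_1$ birational to $X$. The map $X_1\to X$ is a birational morphism, so $\D(X)$ embeds in $\D(X_1)$. Take for $Y$ the blow-up of $Z\times\PP^1$ along $X_1\times\{0\}$.
\end{proof}

\subsection{Characteristic Two}

Let $\Char k=2$ and let $S$ be an abelian surface. Let $S\to S'=S^{(2)}$ be the relative Frobenius, an isogeny of degree $4$. Consider the relative Hilbert scheme
\[g\colon Y_0=\Hilb^2(S/S')\to S',\]
with universal subscheme $\Sigma$ and projections $\pi\colon\Sigma\to Y_0$ and $p\colon\Sigma\to S$.

\begin{proposition}\label{wild}
The scheme $Y_0$ is a smooth projective threefold, and $g$ is a conic bundle whose closed fibers are all double lines. The functor $\pi_*p^*\colon\D(S)\to\D(Y_0)$ is fully faithful.
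\end{proposition}

Thus $g$ is a wild conic bundle in the sense of Mori and Saito \cite{MS03}.

\begin{proof}
Locally on $S'$ we have $\OO_S=\OO_{S'}[x,y]/(x^2-s,\,y^2-t)$, where $(x,y)$ and $(s,t)$ are \'etale coordinates on $S$ and $S'$. A locally free quotient algebra of rank two is locally generated by $x$ or by $y$. So it is cut out by a relation $ax+by+c=0$ with $a$ or $b$ invertible. Such a relation defines a quotient of rank two exactly when its square vanishes. Hence, locally over $S'$,
\[Y_0=\{a^2s+b^2t+c^2=0\}\subset S'\times\PP^2,\qquad\Sigma=\{ax+by+c=0\}\subset S\times\PP^2.\]
The coordinates $a$ and $b$ have no common zero on $Y_0$, so $Y_0$ is smooth. The closed fibers of $g$ are double lines.

The second equation shows that $p$ is a $\PP^1$-bundle with fiber coordinates $(a:b)$. The sheaf $\Omega_{\Sigma/Y_0}$ is the quotient of $p^*\Omega_S$ by $a\,dx+b\,dy$. So it is a line bundle of degree $1$ on the fibers of $p$, and $p_*(\Omega_{\Sigma/Y_0}^{-1})=0$.

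The ideal of the diagonal in $\Sigma\times_{Y_0}\Sigma$ is locally generated by $x_1-x_2$ or by $y_1-y_2$. Its square is zero, so it equals $\Omega_{\Sigma/Y_0}$. As $\pi$ is finite and flat, base change gives a triangle
\[K\otimes\Omega_{\Sigma/Y_0}\to\pi^*\pi_*K\to K\]
for $K\in\D(\Sigma)$, in which the second map is the counit. For $F,F'\in\D(S)$ we have $\Ext^*(p^*F\otimes\Omega_{\Sigma/Y_0},\,p^*F')=0$ by the projection formula. Therefore the natural maps
\[\Ext^*(F,F')\to\Ext^*(p^*F,p^*F')\to\Ext^*(\pi^*\pi_*p^*F,p^*F')=\Ext^*(\pi_*p^*F,\pi_*p^*F')\]
are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
As $k$ is uncountable, we can choose $S$ principally polarized with $\End(S)=\mathbb Z$, for instance the Jacobian of a generic curve of genus two \cite{Mor76}. Let $B$ be a product of $d-2$ elliptic curves. Put $X=S\times B$ and $Y=Y_0\times B$. Taking the product of the correspondence in Proposition \ref{wild} with $B$ gives an embedding $\D(X)\to\D(Y)$.

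Suppose that a standard functor exists, with data $M$, $\gamma$ and $f$. The morphism $f$ contracts the fibers of the conic bundle $Y\to S'\times B$, so it factors through $S'\times B$. Since $f_*\OO_Y=\OO_M$ and $\dim M=d$, we get $M\cong S'\times B$.

The group $\Aut^0$ of a gerbe is invariant under twisted Fourier--Mukai equivalences \cite[Theorem 1.9]{Ols25}. For the trivial gerbe on $X$ it is $X\times X^\vee$. By \eqref{G} for $(M,\gamma)$, the dual $M^\vee$ is then an abelian subvariety of $X\times X^\vee$. All the factors are principally polarized, and $\Hom(S',B)=0$ because $S'$ is simple. So $S'$ is an abelian subvariety of $S\times S$.

The composite $S\to S'\subset S\times S$ is given by a pair of integers. Dividing them by their greatest common divisor gives a closed immersion with the same image. Hence $S'\cong S$, and Frobenius yields an endomorphism of $S$ of degree $4$. This is impossible, since multiplication by $m$ has degree $m^4$.
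\end{proof}

\end{document}
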